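\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A Short Proof of $1/2$-H\"older Continuity of Spectral Measures
in the Exponential Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Yuan proved that the spectral measures $\mu^f_{\lambda v,\alpha,x}$,
$f\in\ell^1$, of a quasi-periodic Schr\"odinger operator are $1/2$-H\"older
continuous when $\beta(\alpha)<\infty$, $v$ is analytic near
$\{|\Im x|\le C\beta\}$ and $\lambda$ is small. For the almost Mathieu operator
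their condition is $|\lambda|<e^{-C\beta}$. We give a short proof of the full
theorem, with $C=2000$. It uses no resonances, almost localization, conjugacies
or subordinacy theory. The exponent $1/2$ comes from a differential inequality
for the Green function in the imaginary part of the energy.
\end{abstract}

\section{Introduction and the Main results}

Consider the operator $H_x=H_{\lambda v,\alpha,x}$ on $\ell^2(\Z)$,
\begin{equation}\label{G11}
 (H_xu)_n=u_{n+1}+u_{n-1}+\lambda v(x+n\alpha)u_n ,
\end{equation}
with a real analytic potential $v:\T=\R/\Z\to\R$, a real coupling $\lambda$, an
irrational frequency $\alpha$ and a phase $x$. The choice $v(x)=2\cos2\pi x$
gives the almost Mathieu operator (AMO), written $H_{\lambda,\alpha,x}$. If
$q_n$ are the continued fraction denominators of $\alpha$, put
\[
 \beta=\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n}.
\]
Diophantine frequencies have $\beta=0$, and the frequencies with $\beta>0$ form
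the exponential regime.

We recall some history. For Diophantine $\alpha$ and
$|\lambda|<\lambda_0(v,\alpha)$, Hadj Amor \cite{Amo} derived $1/2$-H\"older
continuity of the integrated density of states (IDS) from Eliasson's KAM scheme
\cite{E}. Avila and Jitomirskaya \cite{AJ1} made the threshold independent of
$\alpha$ by means of quantitative Aubry duality; see \cite{A1} for $\beta=0$.
In \cite{AJ2} they obtained the same exponent for the individual spectral
measures $\mu^f_{\lambda v,\alpha,x}$, and Liu and Yuan \cite{LY} extended this
to $\beta<\infty$. Later work treats several frequencies \cite{Z} and finer
properties of these measures \cite{LYZ,WZ}.

The purpose of this paper is to give a simpler proof of the theorem of Liu and
Yuan.

\begin{theorem}\label{Th11}
Let $\alpha$ be irrational with $\beta=\beta(\alpha)<\infty$, and let $v$ be
real analytic in a neighborhood of $\{|\Im x|\le 2000\beta\}$. There is
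$\lambda_0=\lambda_0(v,\beta)>0$ such that, for $|\lambda|<\lambda_0$,
\[
 \mu^f_{\lambda v,\alpha,x}(J)\le C(\lambda,v,\alpha)\,|J|^{1/2}\|f\|_{\ell^1}^2
\]
for every interval $J$, every $x$ and every $f\in\ell^1(\Z)$. For AMO one can
take $\lambda_0=e^{-2000\beta}$.
\end{theorem}

\begin{remark}
The case $\beta=0$ is covered by the same proof. There $\lambda_0$ depends only
on $v$, and $\lambda_0=1$ for AMO. The constant $2000$ is not optimized.
\end{remark}

\subsection{The Green matrix and outline of the paper}

The proofs in \cite{AJ2,LY} first establish almost localization of the dual
model between consecutive resonances. They then conjugate the cocycle close to
a triangular one at each resonance, estimate the resonant Fourier coefficient,
and conclude by power-law subordinacy \cite{JLa}. We need none of these steps.

We work instead with a $2\times2$ block $M(x,z)$ of the resolvent at
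$z=E+i\eps$, shifted by a constant matrix. Let $\|\cdot\|_0$ be the maximum of
the norm over real $x$. Our main estimate is
\begin{equation}\label{G12}
 \|M\|_0\ge\eps^{-1/2}\quad\Longrightarrow\quad
 \eps\|\partial_zM\|_0\le\Big(\frac12+C\eps^{0.1}\Big)\|M\|_0 .
\end{equation}
Integration in $\eps$ gives $\|M\|_0\le C\eps^{-1/2}$, and the theorem follows.
The advantage of \eqref{G12} is that its proof can afford to lose small powers
of $\eps$, although its consequence loses nothing. For this reason crude
information on the dual model is enough. The number $1/2$ appears as the
maximum of $|\sin\gamma\cos\gamma|$, where $\gamma$ is approximately the common
argument, modulo $\pi$, of the entries of $M$.

Several of the ideas come from earlier work.
\begin{itemize}
\item Finding a good box by Lagrange interpolation of determinants is due to
Jitomirskaya \cite{J}, and cofactor bounds for the long-range dual model to
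Bourgain and Jitomirskaya \cite{BJ2}. One good box on each side of the origin
is used to control the resolvent by Jitomirskaya and Liu \cite{JLi}.
\item Lemma \ref{Le21} is a variant of \cite[Theorem 6.1]{AJ1}. We prove it with
an identity of Hardy and Littlewood \cite{HL}; see also \cite{DLPS}.
Propagating a bound along an orbit and then interpolating, as in Lemma
\ref{Le43}, is a device of \cite{AJ1,A1}.
\item Closest in spirit is Avila's proof of almost reducibility \cite{A2}. It
studies the angle between the invariant directions of a complex perturbation of
the cocycle, and $\|M\|^{-1}$ is the sine of such an angle.
\item The averaged identities in \S5 are versions of formulas of Johnson and
Moser \cite{JM} and of Kotani theory \cite{S}. The passage from $e_0$ to
$f\in\ell^1$ is taken from \cite{AJ2}.
\end{itemize}
To our knowledge, \eqref{G12} and its use are new. For general $v$ the proof
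uses only textbook facts. To reach the stated threshold for AMO we also quote
three standard results, (F1)--(F3) below.

In \S2 we fix notation and prove the interpolation lemma. In \S3 we give a
priori bounds for transfer matrices and cofactors. In \S4 we estimate the dual
resolvent and deduce that $M$ is controlled by its value at a single phase. In
\S5 we prove \eqref{G12}, and in \S6 we prove Theorem \ref{Th11}.

\section{Preliminaries}

Unless stated otherwise, the positive constants $C,c$ and those implicit in
$O(\cdot)$ depend only on $\lambda,v,\alpha$. We write $|\cdot|$ for the
Euclidean norm on $\mathbb{C}^2$ and $\|\cdot\|$ for operator and $\ell^2$
norms. For a matrix $Q$, both $\overline Q$ and $\Im Q$ are taken entrywise,
$Q^T$ is the transpose, and $Q^*=\overline Q^{\,T}$. The standard basis of
$\ell^2(\Z)$ is $\{e_k\}$.

\subsection{Cocycles and the Lyapunov exponent}

The spectrum $\Sigma$ of $H_x$ does not depend on $x$. For AMO we also write it
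as $\Sigma_\lambda$. Set
\[
 A^z(x)=\begin{pmatrix}z-\lambda v(x)&-1\\1&0\end{pmatrix},\qquad
 A^z_n(x)=A^z(x+(n-1)\alpha)\cdots A^z(x),
\]
and $L(z)=\lim\frac1n\int_\T\ln\|A^z_n(x)\|\,dx$. The following facts hold for
every irrational $\alpha$ and every $\lambda\ne0$.
\begin{itemize}
\item[(F1)] $\frac1n\ln\|A_n^E\|_0\to L(E)$ for each $E\in\R$ \cite{F}.
\item[(F2)] For AMO, $L(E)=\max\{0,\ln|\lambda|\}$ on $\Sigma_\lambda$
\cite[Corollary 2]{BJ1}.
\item[(F3)] For AMO, $\Sigma_\lambda=\lambda\Sigma_{1/\lambda}$ \cite{AS}.
\end{itemize}

\subsection{The Aubry dual model}

With $v(x)=\sum_k\hat v_ke^{2\pi ikx}$, the dual model is the self-adjoint
operator
\[
 (\hat H_\theta\phi)_k=\lambda\sum_{l}\hat v_{k-l}\phi_l
 +2\cos2\pi(\theta+k\alpha)\,\phi_k .
\]
Its restriction to a finite interval $I\subset\Z$ with $|I|$ points is denoted
by $\hat H_{\theta,I}$. For AMO,
$\hat H_\theta=\lambda H_{1/\lambda,\alpha,\theta}$.

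\subsection{Spectral measures and the Green matrix}

Let $\mathbb{E}_x$ be the spectral resolution of $H_x$, so that
$\mu^f_x(J)=\|\mathbb{E}_x(J)f\|^2$. Let $z=E+i\eps$ with $0<\eps\le1$, and let
$G_x(j,k)$ be the matrix elements of $(H_x-z)^{-1}$. By the spectral theorem,
\begin{equation}\label{G21}
 \mu_x^{e_0}([E-\eps,E+\eps])\le2\eps\,\Im G_x(0,0).
\end{equation}

Take solutions $u^\pm=u^\pm(x)$ of $H_xu=zu$ which are $\ell^2$ at $\pm\infty$.
Put $U^\pm=(u_0^\pm,u^\pm_{-1})^T$ and normalize by $\det(U^+,U^-)=1$. Then
$G_x(j,k)=G_x(k,j)=u_j^-u_k^+$ for $j\le k$. Define the \emph{Green matrix}
\[
 M(x)=M(x,z)=U^+(U^-)^T=
 \begin{pmatrix}G_x(0,0)&G_x(0,-1)\\ G_x(-1,0)-1&G_x(-1,-1)\end{pmatrix}.
\]
It is continuous in $(x,z)$ and holomorphic in $z$, and it satisfies
\begin{equation}\label{G22}
 \|M\|_0\le2\eps^{-1},\qquad\|\partial_zM\|_0\le\eps^{-2},\qquad
 M(x+\alpha)=A^z(x)M(x)A^z(x)^T .
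\end{equation}
The resolvent identity gives
\[
 \partial_zG_x(j,k)=\sum_lG_x(j,l)G_x(k,l),\qquad
 \Im G_x(j,k)=\eps\sum_lG_x(j,l)\overline{G_x(k,l)} .
\]
The vector $(G_x(0,l),G_x(-1,l))^T$ equals $u^+_lU^-$ for $l\ge0$ and
$u_l^-U^+$ for $l<0$. Hence
\begin{equation}\label{G23}
\begin{split}
 \eps\,\partial_zM&=s_+U^-(U^-)^T+s_-U^+(U^+)^T,\\
 \Im M&=\sigma_+U^-(U^-)^*+\sigma_-U^+(U^+)^*,
\end{split}
\end{equation}
where
\[
 s_+=\eps\sum_{l\ge0}(u_l^+)^2,\quad s_-=\eps\sum_{l<0}(u_l^-)^2,\quad
 \sigma_+=\eps\sum_{l\ge0}|u_l^+|^2,\quad\sigma_-=\eps\sum_{l<0}|u_l^-|^2 .
\]

\subsection{Continued fractions and interpolation}

For $q_n\le l<q_{n+1}$ we have $\dist(l\alpha,\Z)\ge1/(2q_{n+1})$. Thus, with
$\omega=e^{2\pi i\alpha}$,
\begin{equation}\label{G24}
 \limsup_{l\to\infty}|1-\omega^l|^{-1/l}\le e^\beta .
\end{equation}
This bound is used only in the next lemma.

\begin{lemma}\label{Le21}
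Let $\delta>\beta$ and $p(x)=\sum_{|k|\le n}\hat p_ke^{2\pi ikx}$. For all $k$
and all $y\in\T$,
\[
 |\hat p_k|\le C(\alpha,\delta)\,e^{4\delta n}\max_{0\le l\le2n}|p(y+l\alpha)| .
\]
\end{lemma}

\begin{proof}
Constants in this proof depend on $\alpha$ and $\delta$. By \eqref{G24}, the
function
\[
 F(w)=\exp\sum_{l\ge1}\frac{w^l}{l(1-\omega^l)}
\]
is holomorphic and has no zeros in $|w|<e^{-\beta}$. It satisfies
$F(\omega w)=(1-w)F(w)$, so its $l$-th Taylor coefficient is
$\prod_{j=1}^l(1-\omega^j)^{-1}$. Both $F$ and $1/F$ are bounded on the circle
$|w|=e^{-\delta}$. Therefore, for $w$ on this circle and all integers $a\le b$,
\begin{equation}\label{G25}
 \prod_{j=1}^l|1-\omega^j|^{-1}\le Ce^{\delta l},\qquad
 \prod_{j=a}^{b-1}|1-\omega^jw|=\frac{|F(\omega^bw)|}{|F(\omega^aw)|}\le C .
\end{equation}
For $|k|\le n$, consider the Lagrange polynomial
\[
 \prod_{|j|\le n,\ j\ne k}\frac{1-\omega^{-j}w}{1-\omega^{k-j}}
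 =\sum_{l=0}^{2n}c_lw^l .
\]
Applying \eqref{G25} separately to $j<k$ and to $j>k$, we bound it by
$Ce^{2\delta n}$ on the circle. Hence $\sum_l|c_l|\le Ce^{4\delta n}$. The
polynomial equals $1$ at $\omega^k$ and vanishes at the other $\omega^j$,
$|j|\le n$. So $\sum_lc_l\,p(y+l\alpha)=\hat p_ke^{2\pi iky}$.
\end{proof}

\section{A priori estimates}

The hypotheses on $v$ and $\lambda$ enter the proof only through the following
lemma.

\begin{lemma}\label{Le31}
Let $\alpha$ and $v$ be as in Theorem \ref{Th11}. There is
$\lambda_0(v,\beta)>0$, equal to $e^{-2000\beta}$ for AMO, with the following
property. If $|\lambda|<\lambda_0$, there are $h>2000\beta$ and $0<\eta\le1$
such that $|\hat v_k|\le Ce^{-h|k|}$ and, with $\delta=h/2000$, for all complex
$z$ with $\dist(z,\Sigma)\le\eta$:
\begin{itemize}
\item[(a)] $\|A_n^z\|_0\le Ce^{\delta n}$ for all $n\ge0$;
\item[(b)] for all $\theta$, $I$ and $j,k\in I$, the $(j,k)$ cofactor of
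$\hat H_{\theta,I}-z$ has modulus at most $Ce^{\delta|I|-h|j-k|}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{General $v$.} Choose $h=h(v,\beta)>2000\beta$ with
$W=\sum_k|\hat v_k|e^{h|k|}<\infty$. We will choose $\eta$ depending only on
$\delta$, and set $\lambda_0=\eta/(1+W)$. Then
$\Sigma\subset[-2-\eta,2+\eta]$, so $|z-E_0|\le2\eta$ for some $E_0\in[-2,2]$.

Each $A^z(x)$ lies within $3\eta$ of
$S=\left(\begin{smallmatrix}E_0&-1\\1&0\end{smallmatrix}\right)$, and
$\|S^n\|\le2n+1$. Fix $n_0$ with $2n_0+2\le e^{\delta n_0}$. For small $\eta$ we
get $\|A^z_{n_0}\|_0\le e^{\delta n_0}$, and (a) follows by
submultiplicativity.

For (b), put $\psi(\theta)=\ln(|2\cos2\pi\theta-E_0|+3\eta)$. Since
$\int_\T\ln|2\cos2\pi\theta-E_0|\,d\theta=0$, Dini's theorem shows that, for
small $\eta$, $\int_\T\psi\le\delta/2$ for all $E_0\in[-2,2]$. Now fix $\eta$.
As $E_0$ varies, the functions $\psi$ form a compact subset of $C(\T)$. Unique
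ergodicity therefore gives
\[
 \sum_{l\in I}\psi(\theta+l\alpha)\le\delta|I|+C
\]
uniformly in $\theta$, $I$ and $E_0$. Conjugate $\hat H_{\theta,I}-z$ by
$\mathrm{diag}(e^{\pm hl})_{l\in I}$, with the sign for which the $(j,k)$
cofactor is multiplied by $e^{h|j-k|}$. Row $l$ of the new matrix has norm at
most
\[
 |2\cos2\pi(\theta+l\alpha)-z|+|\lambda|W\le e^{\psi(\theta+l\alpha)} .
\]
By Hadamard's inequality, its cofactors are at most
$(3\eta)^{-1}e^{\delta|I|+C}$ in modulus. This is (b).

\emph{AMO.} We may assume $\lambda\ne0$. Take $h=-\ln|\lambda|$. By (F1) and
(F2), each $E\in\Sigma$ has an $n_0$ with $\|A^E_{n_0}\|_0<e^{\delta n_0}$. This
inequality persists for complex $z$ near $E$, so (a) follows by
submultiplicativity and compactness of $\Sigma$.

By (F3), the same argument applies to $H_{1/\lambda,\alpha,\theta}$ at energy
$z/\lambda$. After decreasing $\eta$, it bounds the $n$-step transfer matrices
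of that operator by $C|\lambda|^{-n}e^{\delta n}$. The determinant
$P_I=\det(\hat H_{\theta,I}-z)$ is $\pm\lambda^{|I|}$ times an entry of such a
matrix with $n=|I|$. Hence $|P_I|\le Ce^{\delta|I|}$. If $I=[a,b]$ and $j\le k$,
the $(j,k)$ and $(k,j)$ cofactors of the tridiagonal matrix
$\hat H_{\theta,I}-z$ equal $\pm\lambda^{k-j}P_{[a,j-1]}P_{[k+1,b]}$, where
$P_\emptyset=1$. This gives (b).
\end{proof}

From now on $|\lambda|<\lambda_0$, and $h,\delta,\eta$ are as in Lemma
\ref{Le31}. Note that $\delta>\beta$.

\section{Decay estimate for the dual resolvent}

\begin{theorem}\label{Th41}
Let $\dist(z,\Sigma)\le\eta$ and $\Im z=\eps>0$. For every $\theta$, the vector
$\phi=\phi^\theta=(\hat H_\theta-z)^{-1}e_0$ satisfies
\[
 |\phi_k|\le C\eps^{-2}e^{-h|k|/10},\qquad k\in\Z .
\]
\end{theorem}

\begin{proof}
Since $\|\phi\|\le\eps^{-1}$, we may assume $|k|\ge4$. We treat $k\ge4$; the
other case is symmetric. Let $n=\lfloor(k-4)/5\rfloor$ and $N=2n+1$.

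As a function of $\theta$, $\det(\hat H_{\theta,[-n,n]}-z)$ is a trigonometric
polynomial of degree $N$ whose $N$-th Fourier coefficient has modulus $1$. By
Lemma \ref{Le21}, one of the $2N+1$ integers $b\in[n+1,5n+3]$ gives an interval
$I=[b-n,b+n]$ with $|\det(\hat H_{\theta,I}-z)|\ge ce^{-4\delta N}$. By Cramer's
rule and Lemma \ref{Le31}(b),
\[
 |(\hat H_{\theta,I}-z)^{-1}(j,l)|\le Ce^{5\delta N-h|j-l|} .
\]
Since $0\notin I$, for $l\in I$ we have
\[
 \big|\big((\hat H_{\theta,I}-z)\phi|_I\big)_l\big|
 =\Big|\lambda\sum_{l'\notin I}\hat v_{l-l'}\phi_{l'}\Big|
 \le C\eps^{-1}e^{-h(n-|l-b|)} .
\]
Combining these bounds with $|l-b|\le|j-l|+|j-b|$, we obtain
\begin{equation}\label{G41}
 e^{-h|j-b|}|\phi_j|\le C\eps^{-1}Ne^{5\delta N-hn},\qquad j\in I .
\end{equation}

Let $\chi$ be the projection onto the coordinates $j>b$. Then $\chi e_0=0$, so
$(\hat H_\theta-z)\chi\phi=[\hat H_\theta,\chi]\phi$. Moreover
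$\|[\hat H_\theta,\chi]e_j\|\le Ce^{-h|j-b|}$. Use \eqref{G41} for $j\in I$ and
$|\phi_j|\le\eps^{-1}$ for $j\notin I$. Since $k>b$,
\[
 |\phi_k|\le\|\chi\phi\|\le C\eps^{-1}\sum_je^{-h|j-b|}|\phi_j|
 \le C\eps^{-2}N^2e^{5\delta N-hn}\le C\eps^{-2}e^{-hn/2} .
\]
Finally, $n\ge(k-8)/5$.
\end{proof}

\begin{corollary}\label{Co42}
For the same $z$, the Fourier coefficients of $M(\cdot,z)$ satisfy
$\|\hat M_k\|\le C\eps^{-2}e^{-h|k|/10}$.
\end{corollary}

\begin{proof}
By direct substitution, the sequence
$w_j=e^{2\pi ij\theta}\sum_k\phi^\theta_ke^{2\pi ik(x+j\alpha)}$ solves
$((H_x-z)w)_j=e^{2\pi ij\theta}$. Multiply by $e^{-2\pi il\theta}$ and integrate
in $\theta$. The resulting sequence is mapped to $e_l$ by $H_x-z$, and it lies
in $\ell^2$ by Bessel's inequality and Theorem \ref{Th41}. Hence
\[
 G_x(j,l)=\sum_ke^{2\pi ik(x+j\alpha)}
 \int_\T e^{2\pi i(j-l)\theta}\phi_k^\theta\,d\theta ,
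\]
and Theorem \ref{Th41} bounds the coefficients.
\end{proof}

The next lemma is all that we need from \S3 and \S4.

\begin{lemma}\label{Le43}
There is $\eps_1=\eps_1(\lambda,v,\alpha)>0$ such that the following holds for
$z=E+i\eps$ with $E\in\Sigma$ and $0<\eps\le\eps_1$. If
$Q=a_1M+a_2\overline M+a_3\,\eps\,\partial_zM$ with complex constants
$|a_i|\le2$, then
\[
 \|Q\|_0\le\eps^{-0.1}\big(\|Q(y)\|+1\big)\qquad\text{for every }y\in\T .
\]
\end{lemma}

\begin{proof}
Corollary \ref{Co42}, together with Cauchy's estimate on the disk of radius
$\eps/2$ about $z$, gives $\|\hat Q_k\|\le C\eps^{-2}e^{-h|k|/10}$. So $Q$ is
within $O(1)$ of a trigonometric polynomial of degree
$n=\lceil20h^{-1}\ln(1/\eps)\rceil$.

Since $A^E$ is real and $A^z=A^E+O(\eps)$, \eqref{G22} and the $z$-derivative of
the identity there give
\[
 Q(x+\alpha)=A^E(x)Q(x)A^E(x)^T+O(1).
\]
Iterating and using Lemma \ref{Le31}(a), we get
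$\|Q(y+l\alpha)\|\le Ce^{2\delta l}(\|Q(y)\|+1)$ for $l\ge0$. Now apply Lemma
\ref{Le21} to the entries of the trigonometric polynomial:
\[
 \|Q\|_0\le Cne^{8\delta n}\big(\|Q(y)\|+1\big).
\]
As $\delta=h/2000$, we have $e^{8\delta n}\le C\eps^{-0.08}$. Thus
$Cne^{8\delta n}\le\eps^{-0.1}$ for small $\eps$.
\end{proof}

\section{Sharp estimate for the Green matrix}

\begin{theorem}\label{Th51}
There is $\eps_2=\eps_2(\lambda,v,\alpha)\in(0,1]$ such that the following holds
for $z=E+i\eps$ with $E\in\Sigma$ and $0<\eps\le\eps_2$. If
$\|M\|_0\ge\eps^{-1/2}$, then
\[
 \eps\|\partial_zM\|_0\le\Big(\frac12+C\eps^{0.1}\Big)\|M\|_0 .
\]
\end{theorem}

\begin{proof}
Throughout, $\eps$ is small and all estimates are uniform in $x$ and $E$.

\medskip\noindent
\textbf{Step 1: normalization.} Lemma \ref{Le43} with $Q=M$ gives
\begin{equation}\label{G51}
 \|M(x)\|\ge\eps^{-0.4}-1\qquad\text{for all }x .
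\end{equation}
Since $\det(U^+,U^-)=1$, we have $\|M\|^2=|U^+|^2|U^-|^2=|(U^+)^*U^-|^2+1$. So
$(U^+)^*U^-\ne0$. Replacing $u^\pm$ by $\kappa^{\pm1}u^\pm$ multiplies the ratio
$(U^+)^*U^-/|U^+|^2$ by $\kappa^{-2}$. At each $x$ we normalize this ratio to be
$1$, which determines $(u^+,u^-)$ up to a common sign. The quantities integrated
in Step 4 do not depend on that sign, and they are measurable because $M$ is
continuous.

Write $U=U^+$ and $U^-=U+V$. Then $U^*V=0$ and $\det(U,V)=1$, that is,
\[
 V=\frac{R\,\overline U}{|U|^2},\qquad
 R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
In particular $|U||V|=1$ and $\|M\|^2=|U|^4+1$. By \eqref{G51},
\begin{equation}\label{G52}
 |U|^2\ge c\,\eps^{-0.4}\ge1 .
\end{equation}
Put $s=s_++s_-$ and $\sigma=\sigma_++\sigma_->0$. By \eqref{G23},
$\sigma|U|^2\le\tr\Im M\le|U^+||U^-|\le2|U|^2$. Hence
$|s_+|+|s_-|\le\sigma\le2$. Substituting $U^-=U+V$ in the definition of $M$ and
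in \eqref{G23}, we get
\begin{equation}\label{G53}
 M=UU^T+O(1),\qquad \eps\,\partial_zM=sM+O(1),\qquad
 \Im M=\sigma\big(UU^*+O(1)\big).
\end{equation}

\medskip\noindent
\textbf{Step 2: $s$ and $\sigma$ are almost constant.} First take $x=0$. The
matrix $\sigma^{-1}\Im M$ is real, so $\Im(UU^*)=O(1)$. Let $\xi,\xi'$ be the
coordinates of $U$, ordered so that $|\xi'|\le|\xi|$. Then
$\Im(\xi'/\xi)=O(|\xi|^{-2})$, and so $\Im(\xi^{-2}UU^T)=O(|\xi|^{-2})$. With
$\gamma=\arg\xi^2$ and $s_0=s(0)$, it follows that both $\Im(e^{-i\gamma}M)$ and
$\eps\,\partial_zM-s_0M$ are $O(1)$ at $x=0$.

Lemma \ref{Le43} applies to these two functions. Thus, for all $x$,
\begin{equation}\label{G54}
 \Im(e^{-i\gamma}M)=O(\eps^{-0.1}),\qquad
 \eps\,\partial_zM-s_0M=O(\eps^{-0.1}).
\end{equation}
The first relation gives $\|\Im M\|=|\sin\gamma|\,\|M\|+O(\eps^{-0.1})$, whereas
\eqref{G53} gives $\|\Im M\|=\sigma\|M\|+O(1)$. The second relation and
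\eqref{G53} give $(s-s_0)M=O(\eps^{-0.1})$. Dividing by $\|M\|$ and using
\eqref{G51}, we obtain
\begin{equation}\label{G55}
 s(x)=s_0+O(\eps^{0.3}),\qquad\sigma(x)=|\sin\gamma|+O(\eps^{0.3}).
\end{equation}
By \eqref{G54} and $\|M\|_0\ge\eps^{-1/2}$, it remains to prove
$|s_0|\le\frac12+O(\eps^{0.1})$.

\medskip\noindent
\textbf{Step 3: the multiplier.} By uniqueness of the decaying solutions and
constancy of the Wronskian, there is $\rho=\rho(x)\ne0$ with
\begin{equation}\label{G56}
 u^\pm_{l+1}(x)=\rho^{\pm1}u_l^\pm(x+\alpha),\qquad l\in\Z .
\end{equation}
Let $t=1-\rho^2$ and $A=A^z(x)$, and let a tilde denote evaluation at
$x+\alpha$. Then $AU=\rho\tilde U$ and $A(U+V)=\rho^{-1}(\tilde U+\tilde V)$, so
$\rho AV=t\tilde U+\tilde V$. Multiply this on the left by
$(AU)^*=\bar\rho\,\tilde U^*$. Since $\tilde U^*\tilde V=0$, we find
\begin{equation}\label{G57}
 \frac{\bar\rho}{\rho}\,t=\frac{U^*A^*AV}{|\tilde U|^2}
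 =\frac{\tr\big(A^*AR\,\overline{UU^T}\big)}{|U|^2|\tilde U|^2}.
\end{equation}
The middle expression and \eqref{G52} show that $t=O(\eps^{0.4})$. As
$\bar\rho/\rho=|1-t|/(1-t)$, the left side is $t+O(\eps^{0.8})$.

In the last numerator, replace $A$ by $A^E(x)$ and $UU^T$ by $M$. This changes
it by $O(\eps|U|^2+1)=O(1)$. The matrices $A^E$ and $R$ are real, and
$e^{i\gamma}\overline M$ is real up to $O(\eps^{-0.1})$ by \eqref{G54}. The
denominator is at least $c\,\eps^{-0.8}$. Hence
$\Im(e^{i\gamma}t)=O(\eps^{0.7})$, and $\tau=\int_\T t\,dx$ satisfies
\begin{equation}\label{G58}
 |\Re\tau|\le|\cos\gamma|\,|\tau|+O(\eps^{0.7}).
\end{equation}

\medskip\noindent
\textbf{Step 4: averaging.} By \eqref{G56},
\[
 \eps(u_0^+)^2=s_+-\rho^2\tilde s_+,\qquad
 \eps(u_0^-)^2=\rho^{-2}\tilde s_--s_- .
\]
Add these and use $\rho^{\pm2}=1\mp t+O(\eps^{0.8})$:
\[
 \eps\big((u_0^+)^2+(u_0^-)^2\big)
 =(s_+-s_-)-(\tilde s_+-\tilde s_-)+t\tilde s+O(\eps^{0.8}).
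\]
The first two terms on the right cancel on integration over $\T$. By
\eqref{G55},
\begin{equation}\label{G59}
 \eps\int_\T\big((u_0^+)^2+(u_0^-)^2\big)dx=s_0\tau+O(\eps^{0.7}).
\end{equation}
Repeat the computation with $|u_0^\pm|^2$, $\sigma_\pm$ and
$|\rho|^{\pm2}=1\mp\Re t+O(\eps^{0.8})$ in place of $(u_0^\pm)^2$, $s_\pm$ and
$\rho^{\pm2}$. This gives
\begin{equation}\label{G510}
 \Lambda:=\eps\int_\T\big(|u_0^+|^2+|u_0^-|^2\big)dx
 =|\sin\gamma|\,\Re\tau+O(\eps^{0.7}).
\end{equation}
The left side of \eqref{G59} has modulus at most $\Lambda$. Using \eqref{G58}
and $|\sin\gamma\cos\gamma|\le\frac12$, we conclude that
\begin{equation}\label{G511}
 |s_0||\tau|-C\eps^{0.7}\le\Lambda\le\tfrac12|\tau|+C\eps^{0.7}.
\end{equation}

Finally, $|U|^2=(U^+)^*U^-\le|G_x(0,0)|+|G_x(-1,-1)|$. The two terms on the
right have the same integral, because $G_x(-1,-1)=G_{x-\alpha}(0,0)$. Therefore
\[
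 \Lambda\ge2\eps\int_\T|G_x(0,0)|\,dx\ge\eps\int_\T|U|^2dx\ge c\,\eps^{0.6}.
\]
So $|\tau|\ge c\,\eps^{0.6}$ by \eqref{G511}. Dividing \eqref{G511} by $|\tau|$
gives $|s_0|\le\frac12+C\eps^{0.1}$.
\end{proof}

\section{Proof of Theorem \ref{Th11}}

\begin{theorem}\label{Th61}
For $E\in\Sigma$ and $0<\eps\le1$, we have
$\|M(\cdot,E+i\eps)\|_0\le C\eps^{-1/2}$.
\end{theorem}

We first deduce the main theorem from this bound.

\begin{proof}[Proof of Theorem \ref{Th11}]
By \eqref{G21} and Theorem \ref{Th61},
$\mu^{e_0}_x([E-\eps,E+\eps])\le C\eps^{1/2}$ for $E\in\Sigma$ and $0<\eps\le1$.
Since $\mu_x^{e_0}$ is a probability measure supported on $\Sigma$, it follows
that $\mu_x^{e_0}(J)\le C|J|^{1/2}$ for every interval $J$ and every $x$. As
$\mu_x^{e_k}=\mu^{e_0}_{x+k\alpha}$,
\[
 \mu_x^f(J)^{1/2}=\|\mathbb{E}_x(J)f\|
 \le\sum_k|f(k)|\,\|\mathbb{E}_x(J)e_k\|\le C|J|^{1/4}\|f\|_{\ell^1}. \qedhere
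\]
\end{proof}

Averaging over $x$ gives the corresponding statement for the IDS.

\begin{corollary}
Under the hypotheses of Theorem \ref{Th11}, the function
$E\mapsto\int_\T\mu_x^{e_0}(-\infty,E]\,dx$ is $1/2$-H\"older continuous.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{Th61}]
Fix $E\in\Sigma$ and let $g(r)=r^{1/2}\|M(\cdot,E+ir)\|_0$ for $0<r\le1$. This
function is positive and locally Lipschitz. By \eqref{G22},
$g\le2\eps_2^{-1/2}$ on $[\eps_2,1]$. At almost every $r<\eps_2$ with
$g(r)\ge1$, Theorem \ref{Th51} gives
\[
 (\ln g)'(r)\ge\frac1{2r}-\frac{\|\partial_zM(\cdot,E+ir)\|_0}{\|M(\cdot,E+ir)\|_0}
 \ge-Cr^{-0.9}.
\]
Suppose that $\eps<\eps_2$ and $g(\eps)>1$. Let $\eps'\le\eps_2$ be maximal such
that $g\ge1$ on $[\eps,\eps']$. Either $g(\eps')=1$ or $\eps'=\eps_2$, so
$g(\eps')\le2\eps_2^{-1/2}$. Integrating from $\eps$ to $\eps'$, we obtain
\[
 g(\eps)\le2\eps_2^{-1/2}\exp\Big(C\int_0^1r^{-0.9}dr\Big).
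\]
The right side is finite and depends only on $\lambda,v,\alpha$.
\end{proof}

\end{document}
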